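\documentclass[aps,prd,nofootinbib,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dlog}{{\rm d}\!\log}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\head}[1]{\vspace{2mm}\noindent{\bf #1}}

\begin{document}

\title{Emergence of Chan-Paton Factors and String Monodromy in Effective Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In open string tree amplitudes, the group indices appear in a single Chan-Paton trace, and the coefficients of the traces obey monodromy relations. In this Letter, we derive both properties from locality and the field theory Kleiss-Kuijf (KK) and Bern-Carrasco-Johansson (BCJ) relations. We study massless color-adjoint scalars with an arbitrary flavor index, assuming no flavor symmetry and no flavor trace structure. The KK and BCJ relations through 6-point turn the flavor space into a Lie algebra and give a closed quadratic equation for the 4-point amplitude in any dimension $D\ge4$. We solve it to all orders in the derivative expansion for every simple flavor factor of rank at least two. Up to an exponential of odd power sums of $s,t,u$, there are only two solutions: the cubic bi-adjoint scalar, and Z-theory with unitary, orthogonal or symplectic Chan-Paton factors. The latter obeys string monodromy, and for sufficiently large rank and dimension its multi-trace terms vanish at every multiplicity. The 4-point monodromy relations and resummed amplitude found at finite order by Chen, Elvang and Herderschee follow as a special case.
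\end{abstract}

\maketitle

\section{Introduction}

An open string tree amplitude is a sum over orderings of vertex operators on the boundary of a disk. Each ordering is weighted by one trace of Chan-Paton matrices \cite{PC}, and factorization restricts the group to be unitary, orthogonal or symplectic \cite{MS}. The coefficients of the traces are linked by the {\em string monodromy relations} \cite{Mono}, which for four massless states read
\begin{equation}\label{mono}
A_4[1324]+e^{i\pi\alpha' u}A_4[1234]+e^{-i\pi\alpha' t}A_4[1342]=0\,,
\end{equation}
with $s=s_{12}$, $t=s_{13}$, $u=s_{14}$. Both the single trace and the phases are usually attributed to the worldsheet. A generic effective field theory (EFT) has neither.

As $\alpha'\to0$, monodromy reduces to the KK \cite{KK} and BCJ \cite{BCJ} relations, together called KKBCJ. Chen, Elvang and Herderschee \cite{CEH} imposed KKBCJ on one ordering of the single-trace bi-adjoint scalar (BAS) EFT. They found Eq.~\eqref{mono} on the other ordering through 36-derivative order and proposed a resummed 4-point amplitude. Related finite-order constraints arise for the double-copy kernel \cite{CEH2} and for pions \cite{BKOPT}. In maximally supersymmetric gauge theory, a 6-point parity condition leads to monodromy as well \cite{EHM}, and those constraints have been established to all orders \cite{Sung,Sheng,HWWZ}. In each of these derivations of monodromy, the single-trace structure is an input.\footnote{For supersymmetric gauge theory coupled to gravity, color structures are studied without a trace decomposition in Ref.~\cite{EYM}.}

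In this Letter, we show that KKBCJ also produces the trace. We replace the second adjoint index of the BAS EFT by a flavor index on which no structure is imposed, and determine the 4-point amplitude to all orders. The flavor symmetry, the classical groups, their defining representations, the absence of multi-trace operators and Eq.~\eqref{mono} all follow. We use neither supersymmetry nor dispersive positivity, and the 4-point result holds in $D=4$ with parity-odd operators allowed.

\section{Set Up}

\head{Flavored scalar EFT.} Consider massless real scalars $\phi^{aA}$ in $D\ge4$ dimensions. Here $a$ is an adjoint color index, and $A$ labels a finite-dimensional real flavor space $V$ with positive kinetic metric $\la\,,\ra$. We allow all local Lorentz-invariant interactions with real couplings that are single-trace in color. Their flavor dependence is arbitrary. By field redefinitions, the quadratic and cubic terms have no higher-derivative corrections.

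The color-ordered tree amplitudes $M_n[\sigma]$ are multilinear in flavor vectors $v_1,\dots,v_n$, which we complexify when convenient. All statements hold order by order in the derivative expansion.

\head{KKBCJ relations.} We impose KKBCJ on the color-ordering $\sigma$ and use the following standard reformulation. Let $\mathcal M_{0,n}$ be the moduli space of $n$ points $z_i$ on the sphere. The Parke-Taylor forms ${\rm PT}_\sigma$ span its logarithmic top forms, and their linear relations are the KK relations \cite{BCS}. Hence $M_n({\rm PT}_\sigma)=M_n[\sigma]$ defines a linear map on these forms. The BCJ relations are the further relations that hold among the ${\rm PT}_\sigma$ on the solutions of the scattering equations $\omega=0$ \cite{CHY,Miz}, where
\begin{equation}
\omega=\sum_{i<j}s_{ij}\,\dlog z_{ij}\,,\qquad z_{ij}=z_i-z_j\,.
\end{equation}
In particular, every logarithmic $(n-4)$-form $\eta$ gives
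\begin{equation}\label{bcj}
M_n(\omega\wedge\eta)=0\,.
\end{equation}
The solution of the BCJ relations in terms of $(n-3)!$ orderings has only propagator denominators \cite{BCJ}. Thus Eq.~\eqref{bcj} holds for generic momenta in any $D\ge4$, and by continuity wherever the amplitudes are finite.

\head{Residue identities.} As in Ref.~\cite{CEH}, nonlinear constraints come from poles in the BCJ relations. A channel $J$ corresponds to a boundary divisor $\mathcal D_J$ on which the points in $J$ collide. On it, $\omega$ has residue $s_J$, and ${\rm PT}_\sigma$ has a pole precisely when $J$ is consecutive in $\sigma$. Factorization therefore says that for any logarithmic top form $\theta$,
\begin{equation}\label{fact}
\mathop{\rm Res}_{s_J=0}M_n(\theta)=\pm(M\otimes M)\big({\rm Res}_{\mathcal D_J}\theta\big)\,.
\end{equation}
The internal flavor is summed, and the sign depends only on orientation conventions.

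Take a line of kinematics $\omega=\omega_0+\epsilon\nu$ and a form $\eta$ with $\omega_0\wedge\eta=0$. For given flavors, let $\mathcal J$ be the set of channels that occur as propagators and vanish at $\epsilon=0$. Suppose that each has $s_J=\epsilon\nu_J$ with $\nu_J\ne0$, that no two occur in the same diagram, and that $\eta$ has no pole along these $\mathcal D_J$. Eq.~\eqref{bcj} gives $M_n(\nu\wedge\eta)=0$. Since ${\rm Res}_{\mathcal D_J}(\nu\wedge\eta)=\nu_J\,\eta|_{\mathcal D_J}$, the residue at $\epsilon=0$ is
\begin{equation}\label{res}
\sum_{J\in\mathcal J}\pm(M\otimes M)\big(\eta|_{\mathcal D_J}\big)=0\,,
\end{equation}
with signs that are the same in every model.

\head{Results.} At 4-point, KKBCJ says that $F=s_{ab}s_{bc}M_4[abcd]$ is independent of the ordering. We label the legs $0,1,2,3$, set $x_i=s_{0i}$ so that $x_1+x_2+x_3=0$, and write $F(v_0,v_1,v_2,v_3;x_1,x_2,x_3)$. Let $F^0$ be the contribution of two cubic vertices. For real constants $\alpha'^2$ and $a_{2k,0}$, define the power series
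\begin{equation}
S(x)=\frac{\sin\pi\alpha'x}{\pi\alpha'}\,,\qquad
w(x)=\sum_{k\ge1}\frac{a_{2k,0}}{2k+1}\,x^{2k+1}\,,\qquad
C(x)=e^{w(x)}\sqrt{\frac{x}{S(x)}}\,.
\end{equation}

\vspace{1mm}\noindent
{\em Result 1. Assume KKBCJ for $n\le6$. Then the cubic coupling makes $V$ a compact Lie algebra under which $F$ is invariant. Every simple ideal $\fs$ of rank at least two lies in an ideal $V_1$ such that no 4-point amplitude mixes $V_1$ with $V_2=V_1^\perp$, and one of the following holds on $V_1$.}

{\em (i) Field theory branch: $V_1=\fs$ and}
\begin{equation}\label{FT}
F=F^0\,e^{w(x_1)+w(x_2)+w(x_3)}\,.
\end{equation}

{\em (ii) String branch: $V_1$ is $\mathfrak u(N)$ or $\mathfrak{so}(2N)$ with $N\ge3$, or $\mathfrak{so}(2N+1)$ or $\mathfrak{sp}(N)$ with $N\ge2$. Its commutator subalgebra is $\fs$, and for some $\alpha'^2\ne0$,}
\begin{equation}\label{CP}
F=-C(x_1)C(x_2)C(x_3)\sum_{\pi\in S_3}S(x_{\pi(2)})\,\tr\big(v_0v_{\pi(1)}v_{\pi(2)}v_{\pi(3)}\big)\,.
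\end{equation}
{\em The trace is in the defining representation, normalized by $\tr(vv')=\la v,v'\ra$.}

\vspace{1mm}\noindent
{\em Result 2. In the string branch, assume KKBCJ through $(n+2)$-point, $D>n$ and $N>n$. Then $M_n$ restricted to $V_1$ is a sum of single flavor traces.}

\section{Solving KKBCJ}

\head{3-point.} The amplitude $M_3[123]=f(v_1,v_2,v_3)$ is constant. Cyclicity and the reflection identity make $f$ totally antisymmetric. Define a bracket by $\la[v_1,v_2],v_3\ra=f(v_1,v_2,v_3)$.

\head{4-point.} The two poles of $M_4[0123]$ give
\begin{equation}
F^0=x_3\la[v_0,v_1],[v_2,v_3]\ra+x_1\la[v_1,v_2],[v_3,v_0]\ra\,.
\end{equation}
The pole of $M_4[0132]$ requires $F^0=x_1\la[v_1,v_3],[v_2,v_0]\ra$ at $x_2=0$, which is the Jacobi identity. So $V$ is a Lie algebra with a positive invariant metric, and hence a sum of compact simple ideals and a center. The residues also show that $F-F^0$ vanishes when any $x_i$ does. Therefore
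\begin{equation}
F=F^0+x_1x_2x_3\,W\,,
\end{equation}
where $W$ is a real power series. By Bose symmetry, $F$ and $W$ are invariant under permutations of the three pairs $(v_i,x_i)$, and under $(v_0,v_1,v_2,v_3)\to(v_3,v_2,v_1,v_0)$ at fixed $x_i$. In particular, the constant term $d$ of $W$ is a totally symmetric quartic tensor.

\head{5-point.} Let $T_j$ replace $v_j$ by $[v_0,v_j]$. When $p_0$ is soft,
\begin{equation}
M_{n+1}[1\dots j,0,j{+}1\dots n]\;\to\;\Big(\frac{T_{j+1}}{s_{0,j+1}}-\frac{T_j}{s_{0j}}\Big)M_n[1\dots n]\,.
\end{equation}
The fundamental BCJ relation weights these amplitudes by $s_{01}+\dots+s_{0j}$ and sums over $j$. It gives $\sum_jT_jM_n=0$. Thus the 5-point relations make $F$ invariant under $V$, and the $(n+1)$-point relations do the same for $M_n$.

Fix a Cartan subalgebra $\ft\subset V$, including the center. Every real flavor is conjugate to an element of $\ft$, so an invariant tensor is determined by its components with $v_0=h\in\ft$. Define a vector $F_h(v_i,v_j)$ by
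\begin{equation}
\la F_h(v_i,v_j),v\ra=F(h,v_i,v_j,v;x_i,x_j,-x_i-x_j)\,,
\end{equation}
and use the same notation for other 4-point tensors. If $[h,v_i]=\alpha_i(h)v_i$, then
\begin{equation}\label{F0}
F^0_h(v_i,v_j)=\ell_{ij}(h)\,[v_i,v_j]\,,\qquad \ell_{ij}=x_i\alpha_j-x_j\alpha_i\,.
\end{equation}

\head{6-point.} Give legs $5$ and $6$ flavors $h,h'\in\ft$. Since $[h,h']=0$, no diagram has an $s_{56}$ propagator. We may then take $p_5=(1+\epsilon)p$ and $p_6=(1-\epsilon)p$, with
\begin{equation}\label{kin}
2p\cdot p_k=x_k\,,\qquad s_{kl}=-x_k-x_l\,,\qquad \sum_{k=1}^4x_k=0\,,
\end{equation}
for $k,l\in\{1,2,3,4\}$. These are the invariants of five massless momenta, so they can be realized with complex momenta in $D=4$. The locus $\epsilon=0$ is the collinear locus that Huang, Wan, Wang and Zhou used for supersymmetry Ward identities \cite{HWWZ}. For generic $x_k$, the only propagator denominators that vanish there are the six $s_{5ij}=\epsilon(x_i+x_j)$. No two occur in one diagram.

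The form $\eta$ comes from the variables of Anderson's proof of the Selberg integral \cite{And},
\begin{equation}
u_k=\frac{z_{k5}\,z_{k6}}{\prod_{l\le4,\;l\ne k}z_{kl}}\,,\qquad \sum_{k=1}^4u_k=0\,,
\end{equation}
where the sum vanishes by the residue theorem. The ratios of the $u_k$ map $\mathcal M_{0,6}$ to a projective plane. Both
\begin{equation}
\omega_0=\sum_kx_k\,\dlog u_k\qquad\text{and}\qquad \eta=\dlog\frac{u_1}{u_3}\wedge\dlog\frac{u_2}{u_3}
\end{equation}
are pulled back from that plane, so $\omega_0\wedge\eta=0$.

Consider the divisor $\{5,1,2\}|\{6,3,4\}$ with internal leg $P$. Let $\xi=z_5$ in the frame $(z_1,z_2,z_P)=(0,1,\infty)$, and $\zeta=z_6$ in the frame $(z_3,z_4,z_P)=(0,1,\infty)$. Then
\begin{equation}
(u_1:u_2:u_3:u_4)=(\xi:1-\xi:-\zeta:\zeta-1)\,,\qquad \eta=\dlog\frac{1-\xi}{\xi}\wedge\dlog\zeta\,.
\end{equation}
This is the product of the Parke-Taylor forms for $[152P]$ and $[36P4]$. Its contribution to Eq.~\eqref{res} is
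\begin{equation}
\pm\frac{\la F_h(v_1,v_2),F_{h'}(v_3,v_4)\ra}{x_1x_2x_3\,(x_1+x_2)}\,.
\end{equation}
The other five divisors follow by permuting $1,2,3$ and $5,6$, which changes $\eta$ at most by a sign. We obtain the {\em master equation}
\begin{equation}\label{ME}
\sum_{1\le i<j\le4}\frac{\la F_h(v_i,v_j),F_{h'}(v_k,v_l)\ra}{x_i+x_j}=0\,,
\end{equation}
where $\{k,l\}$ is the complement of $\{i,j\}$. All 5- and 6-point couplings have dropped out.

It remains to justify the signs in Eq.~\eqref{ME}. They are model independent, so we fix them with the cubic BAS model. When the four weights sum to zero,
\begin{equation}\label{Lam}
\ell_{12}\wedge\ell_{34}=(x_1+x_2)\Lambda\,,\qquad
\Lambda=x_1\,\alpha_2\wedge\alpha_3+x_2\,\alpha_3\wedge\alpha_1+x_3\,\alpha_1\wedge\alpha_2\,.
\end{equation}
With all signs equal, Eq.~\eqref{ME} for $F^0$ is therefore $\Lambda(h,h')$ times the Jacobi identity. No other choice works. Take the matrix units $v_j=E_{j,j+1}$, with indices modulo 4, so that only the pairings $12|34$ and $23|14$ contribute. Cancellation of the poles at $x_1+x_2=0$ and $x_2+x_3=0$ forces equal signs within each pairing. Since $\Lambda\ne0$, the two pairings must then have the same sign. Permuting the flavors covers the third pairing.

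\section{Emergent Chan-Paton Factors}

Put all six flavors in $\ft$. Then $F^0$ vanishes, the internal flavor lies in $\ft$, and Eq.~\eqref{ME} becomes
\begin{equation}\label{E0}
\sum_{i<j}(x_i+x_j)\,\la W_h(v_i,v_j),W_{h'}(v_k,v_l)\ra=0\,.
\end{equation}
At lowest order $W=d$, and the three sums $x_1+x_j$ are independent variables. So $\la d_h(v_1,v_2),d_{h'}(v_3,v_4)\ra$ is symmetric under $h\leftrightarrow h'$, and hence in all six arguments.

This is the known criterion for orthogonal decomposability \cite{BDHR}. Indeed, the symmetric operators $d_h(v,\cdot)$ on $\ft$ commute, so they are diagonal in a common orthonormal basis $e_i$. Total symmetry then gives
\begin{equation}\label{odeco}
d(h,h,h,h)=\sum_ic_i\,\la e_i,h\ra^4\,,\qquad h\in\ft\,.
\end{equation}
Call $e_i$ an {\em axis} if $c_i\ne0$. Each axis spans a joint eigenspace of these operators, so any isometry preserving $d$ permutes the axes up to sign.

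Weyl reflections are such isometries. A root is therefore either orthogonal to all axes, or parallel to some $e_i$ or $e_i\pm e_j$ with $c_i=c_j$. The two kinds are mutually orthogonal, so all roots of $\fs$ are of the same kind.

If they are orthogonal to the axes, set $V_1=\fs$. Then $d|_\ft$ depends only on the $V_2$ component of $h$. This will be the field theory branch, and we set $\alpha'=0$.

Otherwise, let $e_1,\dots,e_N$ be the axes that appear in the roots of $\fs$. By irreducibility, the roots along $e_i\pm e_j$ connect these axes, so their $c_i$ have a common value $c$. Choose the signs of the $e_i$ so that the roots on a spanning tree lie along $e_i-e_j$. Their reflections generate $S_N$, so every $e_i-e_j$ is a root direction. Depending on whether roots along $e_i+e_j$ and $e_i$ are present, the root system is $A_{N-1}$, $B_N$, $C_N$ or $D_N$ in its standard coordinates. For $B_N,C_N,D_N$, set $V_1=\fs$.

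For $A_{N-1}$ we have $N\ge3$. A root of another ideal involves at most two axes and is orthogonal to all the $e_i-e_j$, so it involves none of $e_1,\dots,e_N$. Hence $e_1+\dots+e_N$ is central. Adjoining it to $\fs$ gives an ideal $V_1\cong\mathfrak u(N)$, whose metric is a multiple of the trace form because the $e_i$ are orthonormal.

In all four cases, $\sum_{i\le N}\la e_i,h\ra^4$ is a nonzero multiple of $\tr h^4$ in the defining representation. An invariant polynomial is fixed by its restriction to $\ft$, so
\begin{equation}\label{dsol}
d=\pi^2\alpha'^2\,{\rm Str}\big|_{V_1}+d\big|_{V_2}\,,
\end{equation}
where Str is the symmetrized trace. This equation defines $\alpha'^2\ne0$.

\section{Emergent Monodromy}

We first check that the amplitudes in Result 1 solve the master equation. We then show that there are no other solutions.

\head{Reference solution.} Eq.~\eqref{FT} solves Eq.~\eqref{ME} because $F^0$ does and $w$ is odd. The internal exponentials cancel and the external ones factor out.

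Eq.~\eqref{CP} equals $F^0$ when any $x_i=0$, and expands as $F^0+x_1x_2x_3\,\pi^2\alpha'^2\,{\rm Str}+\dots$. Write $S_i=S(x_i)$ and $S_{ij}=S(x_i+x_j)$. Then $F_h(v_1,v_2)=-C(x_1)C(x_2)C(-x_1-x_2)X_h(v_1,v_2)$, where
\begin{equation}
X_h(v_1,v_2)=S_2\,hv_1v_2-S_{12}\,v_1hv_2+S_1\,v_1v_2h+(1\leftrightarrow2)\,.
\end{equation}
This expression is invariant under reversal of the matrix products, so it lies in $V_1$ also in the orthogonal and symplectic cases. Since $C(y)C(-y)=y/S(y)$, Eq.~\eqref{ME} becomes
\begin{equation}
\sum_{i<j}\frac{\tr\big(X_h(v_i,v_j)X_{h'}(v_k,v_l)\big)}{S_{ij}}=0\,.
\end{equation}
Using $hh'=h'h$, four types of trace occur, with the following coefficients:
\begin{equation}
\begin{aligned}
\tr(hh'v_1v_2v_3v_4)&:\quad S_2S_3/S_{12}+S_2S_3/S_{34}\,,\\
\tr(hv_1h'v_2v_3v_4)&:\quad S_3-S_3\,,\\
\tr(hv_1v_2v_3h'v_4)&:\quad S_2-S_2\,,\\
\tr(hv_1v_2h'v_3v_4)&:\quad (S_2S_4-S_1S_3)/S_{12}-S_{14}\,.
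\end{aligned}
\end{equation}
All vanish when $\sum_kx_k=0$, the last by the sine addition law. For a general single-trace amplitude, the last component is the three-term equation obtained from supersymmetry in Ref.~\cite{HWWZ}.

\head{Linearization.} Let $F^{\rm ref}$ equal Eq.~\eqref{FT} or \eqref{CP} on $V_1$, equal the true $F$ on $V_2$, and vanish on mixed components. It is invariant and Bose symmetric, and it solves Eq.~\eqref{ME} whenever at least one of the six flavors is in $V_1$. By the previous section, $W-W^{\rm ref}$ has no constant term. Suppose it is nonzero, and let $\Delta$ be its lowest term, of degree $m\ge1$. Note that $\Delta$ vanishes when all four flavors are in $V_2$. We show that $m$ is odd and
\begin{equation}\label{goal}
x_1x_2x_3\,\Delta=\kappa\,\big(x_1^{m+2}+x_2^{m+2}+x_3^{m+2}\big)\,F^0\big|_{V_1}
\end{equation}
for a constant $\kappa$. A shift of $a_{m+1,0}$ removes this term, so Result 1 follows by induction on $m$.

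Subtract the master equations for $F$ and $F^{\rm ref}$. For weight vectors $v_i$, the lowest order is
\begin{equation}\label{L}
\sum_{i<j}x_kx_l\;\ell_{ij}\wedge\Delta\big(\,\cdot\,,[v_i,v_j],v_k,v_l;\,x_i+x_j,x_k,x_l\big)=0\,,
\end{equation}
as a 2-form evaluated on $(h,h')$. If all six flavors are in $V_2$, this holds trivially.

Normalize root vectors by $\la E_\alpha,E_{-\alpha}\ra=1$, and let $\hat\alpha\in\ft$ be a real unit vector along $\alpha$. Then $[E_\alpha,E_{-\alpha}]=\alpha(\hat\alpha)\hat\alpha$. The components that determine $\Delta$ are
\begin{equation}
q=\Delta|_\ft\,,\qquad p_\alpha(h,k)=\Delta(h,E_\alpha,E_{-\alpha},k)\,,\qquad
\tau(h)=\frac{\Delta(h,E_\alpha,E_\beta,E_\gamma)}{f(E_\alpha,E_\beta,E_\gamma)}\,,
\end{equation}
where $h,k\in\ft$ and $\alpha+\beta+\gamma=0$. We treat $p_\alpha$, $q$ and $\tau$ in turn.

\head{Two Cartan legs.} Let $a,b\in\ft$ be orthogonal to $\hat\alpha$. The Weyl reflection in $\alpha$ exchanges $E_{\pm\alpha}$. Hence $p_\alpha(a,b)$ and $p_\alpha(\hat\alpha,\hat\alpha)$ are symmetric under $x_1\leftrightarrow x_2$, while $p_\alpha(a,\hat\alpha)$ is antisymmetric. Bose symmetry gives $p_\alpha(h,k;x_1,x_2,x_3)=p_\alpha(k,h;x_2,x_1,x_3)$. The same reflection shows that components of $q$ with an odd number of legs $\hat\alpha$, and all other legs orthogonal to $\hat\alpha$, vanish.

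Evaluate Eq.~\eqref{L} on $(\hat\alpha,a)$ with $(v_1,\dots,v_4)=(E_\alpha,E_{-\alpha},k,k')$. Writing $*$ for the argument fixed by momentum conservation, we get
\begin{equation}\label{E2}
\begin{split}
&(x_1+x_2)\,\alpha(\hat\alpha)\,q(a,\hat\alpha,k,k';x_1+x_2,x_3,x_4)\\
&\qquad=\alpha(k')\big[x_1\,p_\alpha(a,k;x_1,*,x_3)+x_2\,p_\alpha(a,k;*,x_2,x_3)\big]+(k\leftrightarrow k',\,x_3\leftrightarrow x_4)\,.
\end{split}
\end{equation}

First take $k=b$ and $k'=\hat\alpha$, and fix $x_3$. For $g(x)=x\,p_\alpha(a,b;x,*,x_3)$, the sum $g(x_1)+g(x_2)$ depends only on $x_1+x_2$. So $g$ is linear, and by homogeneity
\begin{equation}\label{B}
p_\alpha(a,b)=q(a,\hat\alpha,b,\hat\alpha)=s_{ab}^{\,m}\,B_\alpha(a,b)\,.
\end{equation}
Here $s_{ab}$ is the Mandelstam invariant of the legs carrying $a$ and $b$, and $B_\alpha$ is a constant real symmetric form.

Next take $k=k'=\hat\alpha$ and $x_3=x_4=z\ne0$, so that the left side of Eq.~\eqref{E2} vanishes. The polynomial $A(x)=p_\alpha(a,\hat\alpha;x,*,z)$ is odd about $x=-z/2$, while Eq.~\eqref{E2} says that $xA(x)$ is even about $x=-z$. If $A$ were nonzero of degree $j$, the sum of its roots would equal both $-jz/2$ and $-(j+1)z$. This is impossible, so $p_\alpha(a,\hat\alpha)=0$.

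\head{Four Cartan legs.} We show that $q=0$. Since $q$ vanishes on $V_2$, it suffices to consider components with a leg in $V_1$.

{\em Field theory branch.} Let $e=\hat\alpha$ for a root of $\fs$, and let $a\perp e$ be real. In Eq.~\eqref{E0}, set $h=v_1=v_2=v_3=e$ and $h'=v_4=a$. Each factor has a leg $e$, for which $W^{\rm ref}|_\ft$ vanishes. So $q$ itself obeys Eq.~\eqref{E0}.

By Eq.~\eqref{B}, the three terms with $i,j\le3$ are proportional to $x_4^mB_\alpha(a,a)$. At $x_4=0$ the other three give
\begin{equation}
\big(x_1^{2m+1}+x_2^{2m+1}+x_3^{2m+1}\big)\sum_bB_\alpha(a,b)^2=0\,,
\end{equation}
where $b$ runs over an orthonormal basis of $e^\perp\subset\ft$. For $m\ge1$ the first factor is nonzero, so $B_\alpha=0$.

Thus $q(e,\cdot,\cdot,\cdot)$ is proportional to $e\otimes e\otimes e$. Since $\fs$ has rank at least two, it has a root direction $e'$ that is neither parallel nor orthogonal to $e$. Then $q(e,e',\cdot,\cdot)$ is proportional to both $e\otimes e$ and $e'\otimes e'$, so it vanishes. As $\la e,e'\ra\ne0$, this forces $q(e,\cdot,\cdot,\cdot)=0$. The root directions span $\ft\cap\fs$, so $q=0$.

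{\em String branch.} The lowest-order difference of Eq.~\eqref{E0} for $W$ and $W^{\rm ref}$ is
\begin{equation}\label{E0lin}
\sum_{i<j}(x_i+x_j)\Big[\la d_h(v_i,v_j),q_{h'}(v_k,v_l)\ra-(h\leftrightarrow h')\Big]=0\,.
\end{equation}
Let $h=e$ be an axis in $V_1$, let $a,b,b'\perp e$, and set $h'=a$.

For $(v_1,\dots,v_4)=(e,e,b,b')$ and $y=x_1+x_2$, Eq.~\eqref{odeco} leaves only two terms:
\begin{equation}
c\,q(a,e,b,b';y,x_3,x_4)=-q\big(e,e,e,d_a(b,b');x_1,x_2,-y\big)\,.
\end{equation}
The two sides share only the variable $y$, so both are multiples of $y^m$. The right side is totally symmetric in its kinematic arguments, so it vanishes for $m\ge1$. Hence $q(e,a,b,b')=0$.

For $(v_1,\dots,v_4)=(e,e,e,b)$, fix $x_4\ne0$ and let $g(x)=(x+x_4)\,q(a,e,e,b;-x-x_4,x,x_4)$. Eq.~\eqref{E0lin} says that $g(x_1)+g(x_2)+g(x_3)=0$ when $x_1+x_2+x_3=-x_4$. So $g$ is affine, and $g(-x_4)=0$ gives $g=g_1(x+x_4)$. The sum is then $2g_1x_4$, so $g_1=0$. Hence $q(e,e,a,b)=0$.

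Only $q(\cdot,e,e,e)$ remains. Take $e=e_1$, the root along $e_1-e_2$, and any $a\perp e_1-e_2$. The vanishing components just found, together with the reflection $e_1\leftrightarrow e_2$, give
\begin{equation}
q(a,\,e_1-e_2,\,e_1+e_2,\,e_1-e_2)=2\,q(a,e_1,e_1,e_1)\,.
\end{equation}
The left side is a multiple of the $m$-th power of one Mandelstam invariant, by Eq.~\eqref{B}. The right side is totally symmetric, so both vanish. We also have $q(e_2,e_1,e_1,e_1)=0$, from the first case applied to $e=e_2$. This covers all of $\ft$, and the same argument applies to every axis in $V_1$. So $q=0$.

\head{Three root legs.} With $q=0$, Eq.~\eqref{B} gives $B_\alpha=0$ for every root of $V$. Therefore
\begin{equation}
p_\alpha=r_\alpha(x_1,x_2,x_3)\;\alpha\otimes\alpha\,,
\end{equation}
where $r_\alpha=r_{-\alpha}$ is symmetric in $x_1,x_2$ and vanishes for roots of $V_2$. For $\alpha+\beta+\gamma=0$, invariance of $\Delta(h,E_\alpha,E_\beta,k)$ under $E_\gamma$ reads
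\begin{equation}\label{inv}
\gamma(k)\,\tau(h;x_1,x_2,x_3)+\gamma(h)\,\tau(k;x_2,x_1,x_3)=r_\beta\,\beta(h)\beta(k)-r_\alpha\,\alpha(h)\alpha(k)\,.
\end{equation}
Taking $h=k\in\ker\gamma$ gives $r_\alpha=r_\beta$. Any two roots that are neither parallel nor orthogonal belong, up to signs, to such a triple. By irreducibility, all roots of $\fs$ share one function $r$.

Let $\rho_3=r(x_1,x_2,x_3)$, and define $\rho_1,\rho_2$ by cyclic permutation. Taking $h\in\ker\gamma$ and $\gamma(k)=1$ in Eq.~\eqref{inv} gives $\tau=\rho_3\alpha$ on $\ker\gamma$. Cyclically, $\tau=\rho_1\beta$ on $\ker\alpha$ and $\tau=\rho_2\gamma$ on $\ker\beta$. Hence
\begin{equation}\label{tau}
\tau=\rho_1\beta-\rho_2\alpha\,,\qquad \rho_1+\rho_2+\rho_3=0\,.
\end{equation}
The same argument gives $\tau=0$ for triples in $V_2$. Comparing with Eq.~\eqref{F0}, we see that $\Delta$ is $F^0|_{V_1}$ with $x_i$ replaced by $\rho_i$.

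Finally, take $(v_1,\dots,v_4)=(E_\alpha,E_\beta,E_\gamma,k)$ in Eq.~\eqref{L}, and define the symmetric polynomial $R(x,y)=xy\,r(x,y,-x-y)$. The terms $(ij)=(12)$ and $(34)$ add up to
\begin{equation}
f(E_\alpha,E_\beta,E_\gamma)\,x_4\;\alpha\wedge\beta\;\,\gamma(k)\,\big[R(x_1+x_2,x_3)+R(x_1,x_2)\big]\,.
\end{equation}
The other four terms are its cyclic images. The only linear relation among the three roots is $\alpha+\beta+\gamma=0$, so the three square brackets must be equal:
\begin{equation}
R(x+y,z)+R(x,y)=R(x,y+z)+R(y,z)\,.
\end{equation}
This is the additive form of the cocycle equation familiar from splitting \cite{WZ,Sung}. Differentiating at $z=0$ gives $\partial_2R(x,y)=\partial_2R(x+y,0)-\partial_2R(y,0)$. Since $R(x,0)=0$ and $R$ has degree $m+2$,
\begin{equation}
R(x,y)=\kappa\,\big[x^{m+2}+y^{m+2}-(x+y)^{m+2}\big]\,.
\end{equation}
Now $x_1x_2x_3\,\rho_3=x_3R(x_1,x_2)$, so the sum rule in Eq.~\eqref{tau} becomes
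\begin{equation}
\kappa\,\big(1+(-1)^m\big)\big(x_1^{m+3}+x_2^{m+3}+x_3^{m+3}\big)=0\,.
\end{equation}
As $\Delta\ne0$, $m$ is odd. Then $x_1x_2x_3\,\rho_i=\kappa\,x_i\sum_jx_j^{m+2}$, which is Eq.~\eqref{goal}. This proves Result 1.

\head{Monodromy.} Return to the labels $1,2,3,4$ and fix the color-ordering. By Eq.~\eqref{CP}, the coefficients of the flavor traces satisfy
\begin{equation}
A_4[1324]:A_4[1234]:A_4[1342]=\sin\pi\alpha's:\sin\pi\alpha't:\sin\pi\alpha'u\,.
\end{equation}
Since $s+t+u=0$, they obey Eq.~\eqref{mono}. {\em The 4-point monodromy relations hold to all orders, and the traces they relate are themselves a consequence of KKBCJ.}

The BAS EFT of Ref.~\cite{CEH} is the case $V=\mathfrak u(N)$ with large $N$ and single-trace interactions. Its amplitude $f_2=m_4[1234|1243]$ is the coefficient of $\tr(v_1v_2v_3v_4)$ in $F/(st)$, namely
\begin{equation}
f_2=-\frac1s\sqrt{\frac{su\,S(t)}{t\,S(s)S(u)}}\;e^{w(s)+w(t)+w(u)}\,.
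\end{equation}
This is the resummed form proposed there, with $a_{1,0}=-\pi^2\alpha'^2/6$.

\section{Higher Multiplicity}

We now prove Result 2. Take an $n$-point amplitude with two chosen legs $a$ and $b$. Suppose that $h\in V_1$ commutes with all $n$ flavors, and add two legs $0,0'$ of flavor $h$. For $D>n$ there are no Gram constraints. We can therefore take the Mandelstam invariants at $\epsilon=0$ to be the sum of generic $n$-point invariants for the original legs and generic 4-point invariants for $0,0',a,b$. This is a product locus of the kind used for splitting \cite{Split}. We approach it in a generic direction.

The form $\omega_0$ is pulled back from $\mathcal M_{0,n}\times\mathcal M_{0,4}$. Let $\eta$ be the pullback of a product of two Parke-Taylor forms, so that $\omega_0\wedge\eta=0$. A channel vanishes at $\epsilon=0$ only if it separates at most one leg from the rest in each of the two sets. These channels are
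\begin{equation}
\{0,j\}\,,\quad\{0',j\}\quad(j\ne a,b)\,,\qquad\{0,0',a\}\,,\quad\{0,0',b\}\,.
\end{equation}
The two-particle channels do not occur as propagators, because $[h,v_j]=0$. The last two channels cannot occur in the same diagram, and each of their divisors maps isomorphically onto $\mathcal M_{0,n}\times\mathcal M_{0,4}$. So Eq.~\eqref{res} has two terms, each a product of $M_n$ and a 4-point amplitude.

If $v\in V_1$ commutes with $h$, all six traces in Eq.~\eqref{CP} coincide, and
\begin{equation}
F(h,v,v',h)=\lambda\,\tr(h^2vv')\,,\qquad
\lambda=-2\prod_{i=1}^3C(x_i)\sum_{i=1}^3S(x_i)=\pi^2\alpha'^2\,x_1x_2x_3+\dots\,.
\end{equation}
For $v\in V_2$ this amplitude vanishes, and we set $h^2v=0$. In the string branch $\lambda\ne0$, so it can be divided out. We obtain, for every color-ordering,
\begin{equation}\label{ward}
M_n(\dots,h^2v_a,\dots)=\pm M_n(\dots,h^2v_b,\dots)\,.
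\end{equation}
The sign will not be needed.

For $N>n$, classical invariant theory says that the invariant $n$-linear forms on $V_1$ are spanned by products of traces. Such a product is specified by the cycles of a permutation $\pi$, up to reversal of cycles in the orthogonal and symplectic cases. Choose $v_j=E_{j\,\pi(j)}$ in the standard subalgebra $\mathfrak{gl}(N)$ of the complexified $V_1$. These flavors isolate the coefficient of that one product.

If $\pi$ has more than one cycle, let $h\in\mathfrak u(N)\subset V_1$ be $i$ times the projector onto the indices of one cycle. It commutes with every $v_j$. Choose $a$ inside this cycle and $b$ outside it. Then $h^2v_a=-v_a$ and $h^2v_b=0$, so Eq.~\eqref{ward} sets the coefficient to zero. This proves Result 2.

For $V_1=\mathfrak u(N)$, we can also take $h=i\mathbf 1$. Eq.~\eqref{ward} then shows, for any $N\ge3$ and $D>n$, that no $n$-point amplitude mixes $V_1$ and $V_2$.

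\section{Discussion}

At 4-point, KKBCJ allows any Bose-symmetric $W$, and color-dual operators built from $d^{abcd}$ can be written for any group \cite{CRYZ}. The 6-point relations remove almost all of them. If the flavor algebra is exceptional, or is $\mathfrak{su}(N)$ with $N=3$ or $N\ge5$ and no additional singlet, then only the field theory branch exists. The stringy deformation with $a_{1,0}\ne0$ requires one of the Chan-Paton algebras, including the $\mathfrak u(1)$ of $\mathfrak u(N)$. Marcus and Sagnotti \cite{MS} obtained this list assuming the Chan-Paton form of string amplitudes. Here that form is derived.

Both branches are realized at all multiplicities. Z-theory \cite{Z} is in the string branch, with $a_{2k,0}=-\alpha'^{2k+1}\zeta(2k+1)$. The cubic BAS model and the closed string sphere integrals \cite{ST} are in the field theory branch. Our results are necessary conditions: we have shown that Eq.~\eqref{ME} leaves the $a_{2k,0}$ free, but have not constructed a completion for each choice.

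We have proved monodromy only at 4-point, and Result 2 concerns only the string branch. Result 1 also does not cover $\mathfrak{su}(2)$ factors or abelian flavors left in $V_2$. Within $\mathfrak{su}(2)$, commuting flavors are proportional and the master equation is empty. For a single abelian flavor it is empty as well, although other 6-point constraints are known \cite{BKOPT}. Classifying these sectors will require further residue identities.

\end{document}
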